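\documentclass[11pt,letterpaper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
{ \theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}}
{ \theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Sig}{\mathsf{S}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}^c}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}

\title[GUE-corners limit by coupling]{A short proof of the GUE-corners limit in boundary-weighted six-vertex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov and Rychnovsky proved that the lowest rows of a family of boundary-weighted six-vertex models converge to the GUE-corners process. We give a short proof of their theorem. It rests on an elementary coupling, which keeps these rows within bounded expected distance of the corner eigenvalues of a unitarily invariant random matrix. The diagonal of that matrix is shown to be asymptotically Gaussian by a Taylor expansion of the partition function, and this forces the matrix to converge to the GUE.
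\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{Section1}
Section \ref{Section1.1} reviews the known approaches to GUE-corners limits in the six-vertex model and places our argument among them. The model, the theorem and the plan of the proof are in Section \ref{Section1.2}.

\subsection{Preface}\label{Section1.1}
The eigenvalues of the nested top-left submatrices of a matrix from the Gaussian Unitary Ensemble (GUE) form an interlacing array, called the GUE-corners process. This array is expected to describe planar lattice models near {\em turning points}, where two frozen regions meet at the boundary of the domain. For random tilings such results go back to \cite{JN, OR}. For the six-vertex model with domain wall boundary conditions the limit was obtained by Gorin \cite{Gor} in the uniform case, building on \cite{GP}, and by Gorin and Liechty \cite{GL} whenever the anisotropy parameter satisfies $\Delta < 1$. In the ferroelectric phase $\Delta > 1$, Dimitrov \cite{Dim} studied a family of measures that comes from the work of Borodin and Petrov \cite{BP}, and found the GUE-corners process at their left boundary. Dimitrov and Rychnovsky \cite{DR} then found it at the base of the same models. Their theorem is the subject of this paper.

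The proof in \cite{DR} determines the law of the $k$-th row. The boundary weight is written as a $k$-fold contour integral, by way of a symmetrization formula, and is analyzed by steepest descent. Combined with an estimate for the partition function of the rows below, this yields the GUE eigenvalue density. The other rows are recovered from \cite[Proposition 6.7]{Dim}, which passes from the Gibbs property of the six-vertex model to its continuous counterpart.

The closest precedent for our argument is a different scheme, due to Gorin \cite{Gor}. Gorin and Nicoletti \cite{GN} give a streamlined version of it for domain wall boundary conditions at $\Delta = 0$. It has four parts.
\begin{enumerate}
\item The differences of consecutive row sums are asymptotically independent Gaussians. As in \cite{GP}, this is read off from a partition function with perturbed spectral parameters.
\item The rescaled arrays are tight.
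\item Every subsequential limit has the continuous Gibbs property. The top row of the limit is not yet known to have distinct entries, so degenerate cases must be covered.
\item Such a limit is the array of corner eigenvalues of a unitarily invariant matrix, and the law of such a matrix is determined by the law of its diagonal.
\end{enumerate}
We keep the ideas of (1) and (4), and replace both (2) and (3) by a single inequality, Lemma \ref{LemCoupling}. It produces the invariant matrix before any limit is taken, and it is uniform in the top row, so that neither large gaps nor small gaps in that row need attention. We have not found this inequality in the literature. It is proved by comparing two Markov chains, one of which contracts distances. This is a standard way to compare stationary measures, see e.g. \cite{RS}.

\subsection{Model and results}\label{Section1.2}
Throughout the paper $s, u, v$ are fixed positive numbers with $v^{-1} > u > s > 1$, and $q = s^{-2}$. Let $\Sig_n$ be the set of integer sequences $\lambda = (\lambda_1 > \cdots > \lambda_n \geq 0)$, with $\Sig_0 = \{\varnothing\}$, and put $|\lambda| = \lambda_1 + \cdots + \lambda_n$. For $\mu \in \Sig_{n-1}$ and $\lambda \in \Sig_n$ we write $\mu \preceq \lambda$ if $\lambda_{i+1} \leq \mu_i \leq \lambda_i$ for all $i < n$.

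A configuration $\pi \in \mathcal{P}_N$ consists of $N$ edge-disjoint up-right paths in $\mathbb{Z}_{\geq 0} \times \{1, \dots, N\}$. One path enters each row from the left, and all of them leave through the top. Let $\lambda^j = \lambda^j(\pi) \in \Sig_j$ list the columns in which paths go up from row $j$. This identifies $\mathcal{P}_N$ with the set of sequences $\varnothing = \lambda^0 \preceq \lambda^1 \preceq \cdots \preceq \lambda^N$.

A vertex has type $(i_1, j_1; i_2, j_2)$ if these are the numbers of paths on its bottom, left, top and right edges. We number the six types and give them two systems of weights:
\begin{equation}\label{Weights}
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cccccc}
i & 1 & 2 & 3 & 4 & 5 & 6 \\
\mbox{type} & (0,0;0,0) & (1,1;1,1) & (1,0;1,0) & (0,1;0,1) & (1,0;0,1) & (0,1;1,0) \\ \hline
w_i(z) & 1 & \dfrac{z - s^{-1}}{1 - sz} & \dfrac{1 - s^{-1}z}{1 - sz} & \dfrac{z - s}{1 - sz} & \dfrac{(1 - s^2) z}{1 - sz} & \dfrac{1 - s^{-2}}{1 - sz} \\
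w^c_i(v) & 1 & \dfrac{v - s^{-1}}{1 - sv} & \dfrac{1 - s^{-1}v}{1 - sv} & \dfrac{v - s}{1 - sv} & \dfrac{(1 - s^{-2}) v}{1 - sv} & \dfrac{1 - s^{2}}{1 - sv}
\end{array}
\end{equation}
Consider one row of vertices, indexed by $\mathbb{Z}_{\geq 0}$, with edge-disjoint paths that enter from below in the columns $\mu$ and leave through the top in the columns $\lambda \in \Sig_n$. If $\mu \in \Sig_{n-1}$, one more path enters from the left, and $\F_{\lambda/\mu}(z)$ is the product of the weights $w_i(z)$ along the row. If $\mu \in \Sig_n$, no path enters from the left, and $\G_{\lambda/\mu}(v)$ is the product of the weights $w_i^c(v)$. In both cases at most one such row exists, and the value is $0$ when there is none.

\begin{definition}\label{DefModel}
For $n \geq 0$, $\lambda \in \Sig_n$ and $M \geq 1$ the boundary weights are
\begin{equation}\label{Boundary}
f_0(\lambda) = (-1)^n (-s)^{|\lambda|} \cdot {\bf 1}\{\mbox{no part of $\lambda$ is $0$}\}, \qquad f_M(\lambda) = \sum_{\mu \in \Sig_n} \G_{\lambda/\mu}(v) f_{M-1}(\mu),
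\end{equation}
where the sum has finitely many non-zero terms. The measure $\mathbb{P}^{N,M}_{u,v}$ on $\mathcal{P}_N$ is
\begin{equation}\label{Measure}
\mathbb{P}^{N,M}_{u,v}(\pi) = Z^{-1} f_M(\lambda^N) \prod_{j = 1}^N \F_{\lambda^j/\lambda^{j-1}}(u).
\end{equation}
We check in Section \ref{Section2} that these weights are non-negative and have a finite positive sum $Z$.
\end{definition}

\begin{remark}\label{RemModel}
In \cite{DR} the boundary weight is written as $\sum_\mu \G_\mu(\rho) \G_{\lambda/\mu}(v, \dots, v)$. There $\G_\mu(\rho)$ equals $f_0(\mu)$ if $\mu$ has distinct parts and $0$ otherwise, and $\G_{\lambda/\mu}(v, \dots, v)$ is the weight of $M$ stacked rows in which vertical edges may be shared. The first shared edge would come from a vertex $(1,1;2,0)$, whose weight in these rows is $(1 - s^2 q)/(1 - sv) = 0$. So that boundary weight is $f_M$.
\end{remark}

\begin{definition}\label{DefConstants}
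The centering and scaling are expressed through
\begin{equation*}
\begin{split}
&a = \frac{v (u - s^{-1})(s^{-1}u - 1)}{(1 - uv)(1 - quv)}, \qquad b = \frac{s^2 - 1}{(u - s)(1 - su)}, \qquad d = -\frac{\sqrt{2c}}{b}, \\
&c = \frac{a}{2} \left( \frac{1}{(u-s)^2} - \frac{s^2}{(1 - su)^2} \right) + \frac{1}{2} \left( \frac{v^2}{(1 - uv)^2} - \frac{q^2 v^2}{(1 - quv)^2} \right).
\end{split}
\end{equation*}
Clearly $a > 0 > b$. The two brackets in $c$ are positive because $0 < u - s < u - s^{-1}$ and $0 < v^{-1} - u < (qv)^{-1} - u$. Hence $c, d > 0$.
\end{definition}

For a $k \times k$ Hermitian matrix $H$, let $\lambda^j_1(H) \geq \cdots \geq \lambda^j_j(H)$ be the eigenvalues of its top-left $j \times j$ submatrix, and put $\Lambda(H) = (\lambda^j_i(H))_{1 \leq i \leq j \leq k}$. If $H$ has density proportional to $e^{-\Tr (H^2)/2}$, it is a GUE matrix, and $(\lambda^j_{j-i+1}(H))_{1 \leq i \leq j \leq k}$ is the {\em GUE-corners process} of rank $k$. We prove the following statement, which is \cite[Theorem 1.3]{DR}.

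\begin{theorem}\label{ThmMain}
Fix $k \in \mathbb{N}$, let $N = N(M) \geq k$ be arbitrary integers, and let $\pi$ have law $\mathbb{P}^{N,M}_{u,v}$. As $M \rightarrow \infty$, the array
$$Y^j_i(N,M;k) = \frac{\lambda^j_{j-i+1}(\pi) - aM}{d \sqrt{M}}, \qquad 1 \leq i \leq j \leq k,$$
converges weakly to the GUE-corners process of rank $k$.
\end{theorem}

The plan is as follows. Put $D_j = |\lambda^j| - |\lambda^{j-1}|$. Up to a bounded error, $D_j$ counts the vertices of type $4$ in row $j$. If we replace $u$ in that row by a nearby complex number so that $w_4$ is multiplied by $e^{\iota \theta}$, where $\iota = \sqrt{-1}$, then the weight of $\pi$ is multiplied by nearly $e^{\iota \theta D_j}$. The perturbed partition function is an explicit product, and we obtain a central limit theorem for $(D_1, \dots, D_k)$. Separately, we couple $\pi$ with a unitarily invariant matrix $H$ so that $\lambda^j_i(\pi) - \lambda^j_i(H)$ is bounded in $L^1$. Then $H_{jj}$ is close to $D_j$, and the rescaled matrix has to converge to the GUE.

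Apart from textbook probability we quote two results: Borodin's one-variable skew Cauchy identity (Proposition \ref{PropCauchy}), and the classical description of the corners of a Haar-rotated matrix (Proposition \ref{PropOrbit}). Neither is an asymptotic statement. Both also underlie \cite{DR}, where they serve to normalize the measure and to recognize the limit.

\subsection{Outline of the paper}
The perturbed partition function is computed in Section \ref{Section2}, and Section \ref{Section3} deduces the central limit theorem for the $D_j$. Section \ref{Section4} derives Theorem \ref{ThmMain} from the coupling in Lemma \ref{LemCoupling}, and Section \ref{Section5} constructs that coupling.

\section{Measures on up-right paths}\label{Section2}
This section records how the weight of a row depends on its spectral parameter, and then sums the weights row by row. The resulting product formula is known, see \cite{BP} and \cite[Section 2]{Dim}. We include a direct derivation, valid for the complex parameters that we need.

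\subsection{The weight of a row}\label{Section2.1}
Define the rational functions
$$\xi = w_4, \qquad \alpha = \frac{w_3 w_4}{w_5 w_6}, \qquad \beta = \frac{w_2}{w_5 w_6}, \qquad \gamma_n = w_6 \left( \frac{w_5 w_6}{w_4} \right)^{n-1}.$$

\begin{lemma}\label{LemRow}
Let $\mu \in \Sig_{n-1}$ and $\lambda \in \Sig_n$ satisfy $\mu \preceq \lambda$. Put $A = \#\{i : \mu_i = \lambda_i\}$ and $B = \#\{i : \mu_i = \lambda_{i+1}\}$. Then
\begin{equation}\label{RowWeight}
\F_{\lambda/\mu}(z) = \xi(z)^{|\lambda| - |\mu|} \, \gamma_n(z) \, \alpha(z)^A \beta(z)^B.
\end{equation}
\end{lemma}
\begin{proof}
The edge to the right of column $x$ carries $\#\{i : \lambda_i > x\} - \#\{i : \mu_i > x\}$ paths. So a column $\mu_i = \lambda_i$ has type $3$, and a column $\mu_i = \lambda_{i+1}$ has type $2$. The other $n - 1 - A - B$ parts of $\mu$ give type $5$, and the other $n - A - B$ parts of $\lambda$ give type $6$. Summing over $x \geq 0$, we see that $|\lambda| - |\mu|$ vertices have an occupied right edge. These are the vertices of types $2$, $4$ and $5$, so $|\lambda| - |\mu| - (n-1) + A$ of them have type $4$. Multiplying the weights gives (\ref{RowWeight}).
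\end{proof}

By (\ref{Weights}), the numbers $w_i(u)$ and $w_i^c(v)$ are non-zero and have sign $(-1)^{j_1}$. In particular $\alpha(u), \beta(u) > 0$. Counting occupied horizontal edges as above, and using (\ref{Boundary}), we also get for $\lambda \in \Sig_n$
\begin{equation}\label{Signs}
(-1)^{|\lambda| - |\mu| + 1} \F_{\lambda/\mu}(u) \geq 0, \qquad (-1)^{|\lambda| - |\mu|} \G_{\lambda/\mu}(v) \geq 0, \qquad (-1)^{n + |\lambda|} f_M(\lambda) \geq 0.
\end{equation}
It follows that the weights in (\ref{Measure}) are non-negative.

Since $\xi$ is a M\"obius map, the conditions
$$\xi(z(\theta)) = e^{\iota \theta} \xi(u), \qquad z(0) = u$$
define an analytic function $z(\theta)$ near $\theta = 0$. Fix a short arc $\Gamma = \{z(\theta) : -\theta_0 \leq \theta \leq \theta_0\}$, with $\theta_0 > 0$, on which all $w_i$ are finite and non-zero. As $0 \leq A, B < n$, Lemma \ref{LemRow} gives
\begin{equation}\label{Phase}
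\F_{\lambda/\mu}(z(\theta)) = \F_{\lambda/\mu}(u) \, e^{\iota \theta (|\lambda| - |\mu|)} \left( 1 + O(|\theta|) \right) \quad \mbox{ for } |\theta| \leq \theta_0,
\end{equation}
where the implied constant depends on $n, s, u$ but not on $\lambda, \mu$. For $z \in \Gamma$ we also have
\begin{equation}\label{Admissible}
|s \xi(z)| = \frac{su - s^2}{su - 1} < 1, \qquad |\xi(z) \xi(v)| = 1 - \frac{(s^2 - 1)(1 - uv)}{(su - 1)(1 - sv)} < 1.
\end{equation}

\subsection{The partition function}\label{Section2.2}
Put
$$\Pi(z) = \frac{1 - qzv}{1 - zv}, \qquad \Phi_M(z) = w_3(z) \, \Pi(z)^M.$$

\begin{proposition}\label{PropCauchy}\cite[Theorem 4.2]{Bor}
If $|\xi(z) \xi(v)| < 1$, $\lambda \in \Sig_n$ and $\nu \in \Sig_{n-1}$, then
$$\sum_{\kappa \in \Sig_n} \F_{\kappa/\nu}(z) \G_{\kappa/\lambda}(v) = \Pi(z) \sum_{\mu \in \Sig_{n-1}} \G_{\nu/\mu}(v) \F_{\lambda/\mu}(z).$$
\end{proposition}
\begin{remark}
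In \cite{Bor} the parameters $q$ and $s$ are generic, and $\kappa, \mu$ may have repeated parts. Both sides are rational in the parameters (the tail on the left is geometric), so we may set $q = s^{-2}$. The extra terms then vanish. Indeed, a repeated part of $\kappa$ requires a vertex $(1,1;2,0)$ in $\G_{\kappa/\lambda}$, a repeated part of $\mu$ requires a vertex $(2,0;1,1)$ in $\F_{\lambda/\mu}$, and both of these weights contain the factor $1 - s^2 q$.
\end{remark}

\begin{lemma}\label{LemSum}
For $z \in \Gamma$, $M \geq 0$ and $\nu \in \Sig_{n-1}$ we have, with absolute convergence,
\begin{equation}\label{RowSum}
\sum_{\kappa \in \Sig_n} \F_{\kappa/\nu}(z) f_M(\kappa) = \Phi_M(z) f_M(\nu).
\end{equation}
\end{lemma}
\begin{proof}
We use induction on $M$.\smallskip

\noindent{\bf Step 1.} Let $M = 0$. If $\nu$ has a zero part then so does every $\kappa \succeq \nu$, and both sides vanish. Assume it has none. We pass to the stochastic weights of \cite[Section 6.5]{BP} by multiplying the weight of $(i_1, j_1; i_2, j_2)$ by $(-s)^{j_2} (-s^2)^{i_2 - i_1}$. With $p = -s \xi(z)$, the new weights of the types $1, \dots, 6$ are
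$$1, \quad 1, \quad w_3(z), \quad p, \quad 1 - w_3(z), \quad 1 - p.$$
Their product along the row from $\nu$ to $\kappa$ is $-s^2 (-s)^{|\kappa| - |\nu|} \F_{\kappa/\nu}(z)$. Now $f_0(\kappa) \neq 0$ exactly when column $0$ has type $4$, and in that case this product equals $s^2 \F_{\kappa/\nu}(z) f_0(\kappa) / f_0(\nu)$.

Column $0$ contributes the factor $p$. For each incoming pair $(i_1, j_1)$ the new weights sum to $1$, so the fillings of the columns $1, \dots, x$ have total weight $1$. Those in which a path still exits column $x$ to the right have total weight $O(|p|^x)$, and $|p| < 1$ by (\ref{Admissible}). Letting $x \rightarrow \infty$, we find that the left side of (\ref{RowSum}) converges absolutely to $s^{-2} p f_0(\nu) = w_3(z) f_0(\nu)$.\smallskip

\noindent{\bf Step 2.} Let $M \geq 1$. By (\ref{Boundary}), Proposition \ref{PropCauchy} and the induction hypothesis,
\begin{equation*}
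\begin{split}
\sum_{\kappa} \F_{\kappa/\nu}(z) f_M(\kappa) &= \sum_{\lambda} f_{M-1}(\lambda) \sum_{\kappa} \F_{\kappa/\nu}(z) \G_{\kappa/\lambda}(v) = \Pi(z) \sum_{\mu} \G_{\nu/\mu}(v) \sum_{\lambda} \F_{\lambda/\mu}(z) f_{M-1}(\lambda) \\
&= \Pi(z) \Phi_{M-1}(z) \sum_{\mu} \G_{\nu/\mu}(v) f_{M-1}(\mu) = \Phi_M(z) f_M(\nu).
\end{split}
\end{equation*}
The sums over $\mu$ are finite. For $z = u$ all terms of the double series in $\kappa, \lambda$ have the same sign by (\ref{Signs}), so the computation is valid and shows that this series converges absolutely. By (\ref{Phase}) it then converges absolutely for every $z \in \Gamma$.
\end{proof}

Applying Lemma \ref{LemSum} to sum over $\lambda^N, \lambda^{N-1}, \dots, \lambda^1$ in turn, we obtain for $z_1, \dots, z_N \in \Gamma$
\begin{equation}\label{Partition}
\sum_{\pi \in \mathcal{P}_N} f_M(\lambda^N) \prod_{j = 1}^N \F_{\lambda^j/\lambda^{j-1}}(z_j) = \prod_{j = 1}^N \Phi_M(z_j).
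\end{equation}
When all $z_j = u$ the terms are non-negative, and we get $Z = \Phi_M(u)^N \in (0, \infty)$. Absolute convergence in general again follows from (\ref{Phase}).

\section{Estimates for the row sums}\label{Section3}
Here we expand (\ref{Partition}) around $z_j = u$ to find the limit of $D_j = |\lambda^j(\pi)| - |\lambda^{j-1}(\pi)|$.

\begin{lemma}\label{LemCLT}
In the setting of Theorem \ref{ThmMain}, the variables $(D_j - aM)/(d \sqrt{M})$, $j = 1, \dots, k$, converge jointly in law to independent standard Gaussians.
\end{lemma}
\begin{proof}
Fix $t_1, \dots, t_k \in \mathbb{R}$ and put $\theta_j = t_j/(d \sqrt{M})$. For large $M$ we take $z_j = z(\theta_j)$ for $j \leq k$ and $z_j = u$ for $j > k$ in (\ref{Partition}), and divide by $Z$. In view of (\ref{Phase}),
\begin{equation}\label{CharFun}
\prod_{j = 1}^k \frac{\Phi_M(z_j)}{\Phi_M(u)} = \E \left[ \prod_{j = 1}^k \frac{\F_{\lambda^j/\lambda^{j-1}}(z_j)}{\F_{\lambda^j/\lambda^{j-1}}(u)} \right] = \E \left[ e^{\iota (\theta_1 D_1 + \cdots + \theta_k D_k)} \right] + O(M^{-1/2}),
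\end{equation}
uniformly in $N$. Near $u$, define with principal logarithms
$$g(z) = \log \frac{\Pi(z)}{\Pi(u)} - a \log \frac{\xi(z)}{\xi(u)}, \quad \mbox{ so that } \quad g'(z) = \frac{v}{1 - zv} - \frac{qv}{1 - qzv} - a \left( \frac{1}{z - s} + \frac{s}{1 - sz} \right).$$
At $z = u$ the last bracket equals $\xi'(u)/\xi(u) = -b$, and the first two terms add up to $-ab$. Hence $g(u) = g'(u) = 0$, and differentiating once more gives $g''(u) = 2c$. Also $z(\theta) = u - \iota \theta/b + O(\theta^2)$, and therefore $g(z(\theta)) = -d^2 \theta^2/2 + O(|\theta|^3)$. It follows that
$$e^{-\iota a M \theta_j} \frac{\Phi_M(z_j)}{\Phi_M(u)} = \frac{w_3(z_j)}{w_3(u)} \, e^{M g(z_j)} \longrightarrow e^{-t_j^2/2}.$$
Multiply (\ref{CharFun}) by $e^{-\iota a M (\theta_1 + \cdots + \theta_k)}$ and apply L\'evy's continuity theorem.
\end{proof}

\section{Proof of Theorem \ref{ThmMain}}\label{Section4}
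We first compare the six-vertex model with a random matrix when the $k$-th row is held fixed. We then combine this comparison with Lemma \ref{LemCLT}.

\subsection{Gibbs properties}\label{Section4.1}
For $\lambda \in \Sig_k$, let $GT(\lambda)$ be the Gelfand--Tsetlin polytope of real arrays $x = (x^j_i)_{1 \leq i \leq j \leq k}$ with
$$x^k = \lambda, \qquad x^{j+1}_{i+1} \leq x^j_i \leq x^{j+1}_i \quad \mbox{ for } 1 \leq i \leq j < k.$$
It is compact, and it has positive volume in its $m = \binom{k}{2}$ free coordinates because the parts of $\lambda$ are distinct. We write $\|x\| = \max_{i,j} |x^j_i|$.

\begin{definition}\label{DefGibbs}
Let $\mathbb{U}_\lambda$ be the uniform probability measure on $GT(\lambda)$. Given $\alpha, \beta > 0$, let $\mathbb{Q}_\lambda$ be the probability measure on the integer points of $GT(\lambda)$ with strictly decreasing rows such that
\begin{equation}\label{GibbsWeight}
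\mathbb{Q}_\lambda(x) \propto \alpha^{\#\{(i,j) \,:\, x^j_i = x^{j+1}_i\}} \, \beta^{\#\{(i,j) \,:\, x^j_i = x^{j+1}_{i+1}\}}.
\end{equation}
\end{definition}

Put $\Lambda(\pi) = (\lambda^j_i(\pi))_{1 \leq i \leq j \leq k}$. Given $\lambda^k(\pi) = \lambda$, the law of $\Lambda(\pi)$ is $\mathbb{Q}_\lambda$ with $\alpha = \alpha(u)$ and $\beta = \beta(u)$. Indeed, by (\ref{Measure}) this law is proportional to $\prod_{j \leq k} \F_{\lambda^j/\lambda^{j-1}}(u)$, and the powers of $\xi(u)$ in (\ref{RowWeight}) multiply to the constant $\xi(u)^{|\lambda|}$. The corresponding fact for matrices is classical.

\begin{proposition}\label{PropOrbit}\cite[Proposition 4.7]{Bar}
Let $\lambda \in \Sig_k$, let $V$ be a Haar distributed $k \times k$ unitary matrix, and put $H_\lambda = V \diag(\lambda) V^*$. Then $\Lambda(H_\lambda)$ has law $\mathbb{U}_\lambda$.
\end{proposition}

The next lemma says that the two conditional laws stay a bounded distance apart, whatever the top row is. We prove it in Section \ref{Section5}.

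\begin{lemma}\label{LemCoupling}
For $k \in \mathbb{N}$ and $\alpha, \beta > 0$ there is a constant $C = C(k, \alpha, \beta)$ with the following property. For every $\lambda \in \Sig_k$ there is a coupling of $X \sim \mathbb{Q}_\lambda$ and $\hat{X} \sim \mathbb{U}_\lambda$ with $\E \|X - \hat{X}\| \leq C$.
\end{lemma}

\subsection{Convergence to the GUE-corners process}\label{Section4.2}
\begin{proof}[Proof of Theorem \ref{ThmMain}]
We construct a matrix and then identify its limit.\smallskip

\noindent{\bf Step 1.} Sample $\pi$, and put $\lambda = \lambda^k(\pi)$ and $X = \Lambda(\pi)$. Sample $\hat{X}$ from its conditional law given $X$ in the coupling of Lemma \ref{LemCoupling}. Then sample $H$ from the conditional law of $H_\lambda$ given $\Lambda(H_\lambda) = \hat{X}$. By Proposition \ref{PropOrbit}, given $\lambda$ the matrix $H$ is distributed as $H_\lambda$. So the law of $H$ is invariant under unitary conjugation, and
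\begin{equation}\label{Close}
\E \| \Lambda(\pi) - \Lambda(H) \| \leq C,
\end{equation}
where $C$ does not depend on $N$ or $M$.\smallskip

\noindent{\bf Step 2.} The matrix $\tilde{H} = (H - aM \cdot I)/(d \sqrt{M})$ is also unitarily invariant. Since $H_{jj}$ is the difference of the traces of two consecutive corners, (\ref{Close}) gives $\E |H_{jj} - D_j| \leq 2kC$. By Lemma \ref{LemCLT}, the diagonal entries of $\tilde{H}$ converge jointly to independent standard Gaussians.

We now use the observation from \cite{Gor}. If $T$ is a fixed Hermitian matrix with eigenvalues $t_1, \dots, t_k$, then by invariance
$$\E \left[ e^{\iota \Tr (T \tilde{H})} \right] = \E \left[ e^{\iota (t_1 \tilde{H}_{11} + \cdots + t_k \tilde{H}_{kk})} \right] \longrightarrow e^{-(t_1^2 + \cdots + t_k^2)/2} = e^{-\Tr (T^2)/2}.$$
The limit is the characteristic function of the GUE, which is the standard Gaussian measure for the inner product $\Tr (T T')$. By L\'evy's theorem $\tilde{H}$ converges weakly to a GUE matrix. The map $\Lambda$ is continuous, so $(\lambda^j_{j-i+1}(\tilde{H}))$ converges weakly to the GUE-corners process of rank $k$. By (\ref{Close}), the expected distance from this array to $Y(N,M;k)$ is at most $C/(d\sqrt{M})$, and the theorem follows.
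\end{proof}

\begin{remark}
The model entered this proof only through Lemma \ref{LemCLT} and the conditional laws $\mathbb{Q}_\lambda$. So for any sequence of arrays with these conditional laws, with $\alpha, \beta > 0$ fixed, and on any scale tending to infinity, convergence of the $D_j$ to independent standard Gaussians implies convergence to the GUE-corners process.
\end{remark}

\section{The coupling}\label{Section5}
It remains to prove Lemma \ref{LemCoupling}. Section \ref{Section5.1} treats a single entry of the array, and Section \ref{Section5.2} resamples all entries in a suitable order. Throughout, $K = \max(1, \alpha, \beta)^2$.

\subsection{Setup}\label{Section5.1}
Call a pair $(i,j)$ with $1 \leq i \leq j < k$ a {\em site}. For a given site and $x \in GT(\lambda)$ put
\begin{equation}\label{Ends}
\ell(x) = \max \left( x^{j+1}_{i+1}, \, x^{j-1}_i \right), \qquad r(x) = \min \left( x^{j+1}_i, \, x^{j-1}_{i-1} \right),
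\end{equation}
where entries that do not exist are omitted. Under $\mathbb{U}_\lambda$, the conditional law of $x^j_i$ given the other entries is uniform on $[\ell, r]$. It is thus the law of $U \ell + (1 - U) r$, with $U$ uniform on $[0,1]$. Under $\mathbb{Q}_\lambda$ the same is true up to a bounded error.

\begin{lemma}\label{LemSite}
Let $\rho$ be the conditional law of $x^j_i$ under $\mathbb{Q}_\lambda$, given all other entries. From $U$ and independent randomness one can construct $\zeta \sim \rho$ with $\E |\zeta - U \ell - (1 - U) r| \leq 1 + 4K$.
\end{lemma}
\begin{proof}
The law $\rho$ is supported on $[\ell, r]$, so we may assume that $L = r - \ell \geq 2$. Each of the $L - 1$ integers strictly between $\ell$ and $r$ keeps row $j$ strictly decreasing, because $x^j_{i+1} \leq \ell$ and $r \leq x^j_{i-1}$ by interlacing. None of them creates an equality counted in (\ref{GibbsWeight}), so they all have the same probability, which is at most $1/(L-1)$. Each endpoint is either forbidden or creates at most two such equalities. Therefore $\rho(\ell), \rho(r) \leq K/(L-1)$.

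The variable $\zeta' = r - \lceil U (L-1) \rceil$ is uniform on the interior integers and lies within $1$ of $r - UL = U \ell + (1-U) r$. Independently of $U$, let $\zeta = \ell$ with probability $\rho(\ell)$, let $\zeta = r$ with probability $\rho(r)$, and let $\zeta = \zeta'$ otherwise. Then $\zeta \sim \rho$ and $\E |\zeta - \zeta'| \leq 2KL/(L-1) \leq 4K$.
\end{proof}

\subsection{The contraction argument}\label{Section5.2}
\begin{proof}[Proof of Lemma \ref{LemCoupling}]
Since $GT(\lambda)$ is compact, there is a coupling $(X, \hat{X})$ of $\mathbb{Q}_\lambda$ and $\mathbb{U}_\lambda$ that minimizes the expectation of $\delta = \|X - \hat{X}\|$, and $\E \delta < \infty$. We build a second coupling from it and compare the two.\smallskip

\noindent{\bf Step 1.} List the $m$ sites by decreasing $i$, and for equal $i$ by increasing $j$. By (\ref{Ends}), the entries that determine $\ell$ at a site come earlier in the list or lie in the top row. The entries that determine $r$ come later in the list or lie in the top row.

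For $t = 1, \dots, m$ we update both arrays at the $t$-th site, using a uniform variable $U_t$ on $[0,1]$ that is independent of everything before. The entry of $\hat{X}$ becomes $U_t \ell(\hat{X}) + (1 - U_t) r(\hat{X})$. The entry of $X$ becomes the variable $\zeta$ that Lemma \ref{LemSite} constructs from $U_t$. It differs from $U_t \ell(X) + (1 - U_t) r(X)$ by an amount $\epsilon_t \geq 0$ with $\E \epsilon_t \leq 1 + 4K$. In each array one entry has been resampled from its conditional law, so after every update we still have a coupling of $\mathbb{Q}_\lambda$ and $\mathbb{U}_\lambda$.\smallskip

\noindent{\bf Step 2.} Keeping $\delta$ for the distance before the updates, put
$$\eta_0 = 0, \qquad \eta_t = (1 - U_1 \cdots U_t) \, \delta + \epsilon_1 + \cdots + \epsilon_t.$$
This sequence is non-decreasing. We show by induction that the new entries at the $t$-th site differ by at most $\eta_t$. Just before the $t$-th update the arrays agree in the top row, differ by at most $\eta_{t-1}$ at the earlier sites, and differ by at most $\delta$ at the later ones. By the choice of order, $|\ell(X) - \ell(\hat{X})| \leq \eta_{t-1}$ and $|r(X) - r(\hat{X})| \leq \delta$. So the new entries differ by at most
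$$U_t \eta_{t-1} + (1 - U_t) \delta + \epsilon_t \leq \eta_t,$$
as required. In particular, the final arrays are within $\eta_m$ of each other. The variables $\delta, U_1, \dots, U_m$ are independent, and the first coupling was optimal, so
$$\E \delta \leq \E \eta_m \leq (1 - 2^{-m}) \, \E \delta + m (1 + 4K).$$
Hence $\E \delta \leq m 2^m (1 + 4K)$, which does not depend on $\lambda$.
\end{proof}

\end{document}
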